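\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\starsum}{\sideset{}{^\star}\sum}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
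\numberwithin{equation}{section}

\begin{document}

\title{Kloosterman sums and periodic functions of large period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for almost all $Q\le C^{1-\delta}$, the Kloosterman sums of modulus at most $C$ correlate with no function of period $Q$. For periods beyond $C^{2/3+\delta}$, we obtain square-root cancellation on average, together with an asymptotic formula. We also sharpen Steiner's bound in every ramified arithmetic progression.
\end{abstract}
\maketitle

\section{Introduction}

Let $m,n$ be non-zero integers, let $e(z)=\exp(2\pi iz)$, and let
\[
S(m,n;c)=\starsum_{x \bmod c} e\Big(\frac{mx+n\overline{x}}{c}\Big)
\]
be the Kloosterman sum, where the star restricts to reduced residues. We keep $m,n$ fixed, and all implied constants may depend on them. For a single modulus, one has Weil's bound
\begin{equation}\label{eq:weil}
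|S(m,n;c)|\le \tau(c)(m,n,c)^{1/2}c^{1/2}.
\end{equation}
More is gained by varying the modulus. Linnik \cite{Lin} and Selberg \cite{Sel} predicted that $\sum_{c\le C}S(m,n;c)/c\ll C^{o(1)}$, and Kuznetsov \cite{Kuz} proved the bound $C^{1/6+o(1)}$.

El Abdalaoui--Shparlinski--Steiner \cite{EASS} asked whether such cancellation survives a weight of low complexity. Steiner \cite[Thm 1]{Ste} confirmed this for periodic weights $F$ by showing that
\begin{equation}\label{eq:steiner1}
\sum_{c\le C}\frac{S(m,n;c)}{\sqrt c}F(c)\ll_F C^{23/32+o(1)}.
\end{equation}
His estimate for arithmetic progressions, summed over the residue classes, saves a power of $C$ for bounded $F$ of period $Q\le C^{9/34-\delta}$. No cancellation can be guaranteed once $Q\ge C$. In this paper, we cover the whole range in between for almost all periods. Put
\[
\cS(C,Q)=\max_F\Big|\sum_{c\le C}\frac{S(m,n;c)}{\sqrt c}F(c)\Big|,
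\]
where $F$ runs over the functions of period $Q$ with $\frac1Q\sum_{a\bmod Q}|F(a)|^2\le1$.

\begin{thm}\label{thm:average}
For $1\le M\le C$, we have
\[
\frac1M\sum_{Q\le M}\cS(C,Q)^2\ll C^{o(1)}\big(CM+C^{5/3}\big).
\]
If $\delta>0$ is fixed, $C$ is large and $C^{2/3+\delta}\le M\le C$, then the left-hand side is $\asymp CM$.
\end{thm}

Thus, for all but $O(MC^{-\delta})$ of the periods $Q\le M$, \emph{every} function $F$ of period $Q$ with $|F|\le1$ satisfies
\[
\sum_{c\le C}\frac{S(m,n;c)}{\sqrt c}F(c)\ll C^{\delta}\big((CM)^{1/2}+C^{5/6}\big).
\]
The term $(CM)^{1/2}$ corresponds to square-root cancellation in each residue class. Two more precise statements are given at the end of the paper. Theorem \ref{thm:asymptotic} is an asymptotic formula for the mean square. Theorem \ref{thm:short} localises the average: for $M\le C^{1-\delta}$, a power saving holds for almost all $Q$ in $(M,M+H]$ as soon as $M\ge H\ge C^{\delta}(1+M/C^{1/2})$. Below $C^{1/2-\delta}$ no average is needed, as the next theorem shows.

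Throughout, $0\le\vartheta\le\frac7{64}$ is such that the non-zero Laplace eigenvalues for all congruence subgroups are at least $\frac14-\vartheta^2$. By Kim--Sarnak \cite{Kim}, we may take $\vartheta=\frac7{64}$.

\begin{thm}\label{thm:individual}
For every $Q\in\N$, we have
\[
\cS(C,Q)\ll C^{o(1)}\big((CQ)^{2/3}+C^{1/2+2\vartheta}Q^{1-5\vartheta}\big).
\]
\end{thm}

This contains \eqref{eq:steiner1}. For the indicator function of a single progression, we prove the following.

\begin{thm}\label{thm:progression}
Let $a,q,Q\in\N$ with $q\mid Q$ and $(a,Q/q)=1$. Put
\[
g=(q,Q/q),\qquad w=\frac{Q}{qg},
\]
and let $\ell$ be the largest divisor of $g$ composed of primes $p$ with $p^2\mid q$. Then
\[
\sum_{\substack{c\le C\\ c\equiv aq\bmod Q}}\frac{S(m,n;c)}{c}
\ll C^{o(1)}\,w^{1/2}\bigg(\Big(\frac{C}{Q^2w}\Big)^{1/6}+\Big(1+\frac{\ell C}{Q^2w}\Big)^{2\vartheta}\bigg).
\]
\end{thm}

Here $w$ is the width of the cusp $1/q$ of $\Gamma_0(Q)$. In the same notation, the bound of \cite[Thm 2]{Ste} reads
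\[
(QC)^{o(1)}\,w^{1/2}\bigg(g^{2/3}\Big(\frac{C}{Q^2w}\Big)^{1/6}+g\Big(1+\frac{C}{Q^2}\Big)^{2\vartheta}\bigg).
\]
We therefore save a power of $g$ in all ramified progressions, that is, those with $g>1$. If $q$ is squarefree, then $\ell=1$, and Theorem \ref{thm:progression} improves on \eqref{eq:weil} whenever $C\ge(Q^2w)^{1+\delta}$. For the basic example $c\equiv p\bmod p^2$, the range of cancellation grows from $p^2\le C^{9/34-\delta}$ to $p^2\le C^{1/2-\delta}$, and the bound is as strong as the one for $c\equiv0\bmod p^2$ in \cite[Lem.~3.1]{EASS}. The case $q=Q$ goes back to Deshouillers--Iwaniec \cite{DI}. The case $q=1$ is due to Blomer--Mili\'cevi\'c \cite{BM}, who allow general weights on the reduced classes; see also \cite{Dra,KY}, and \cite{DiS} for Kuznetsov formulas with $p$-adic weights.

Our proofs avoid the trace formula. We write the weight as a matrix coefficient of a finite-dimensional representation of $\SL_2(\Z)$ and apply the resolvent argument of Goldfeld--Sarnak \cite{GS}, which is uniform in the representation. This keeps all cusps together, much as Grimmelt--Merikoski \cite{GM} keep all orbits together in their work on determinant equations with periodic weights. The saving in Theorem \ref{thm:progression} arises because many matrix coefficients produce the same Kloosterman sums, so that we may choose one of small norm.

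Theorem \ref{thm:average} follows the pattern of the Barban--Davenport--Halberstam theorem, and the asymptotic formula uses Hooley's switch to the complementary divisor \cite{Hoo}. Some power saving for almost all periods could already be deduced from \cite{Ste} and the large sieve. The exponent $5/3$ and the short averages need sharp mean-square bounds over the residue classes, in which exceptional eigenvalues must cost nothing. We achieve this with a second-moment version of the density estimates in \cite[Ch.~16]{IK} and \cite{Hum}.

One expects $\cS(C,Q)\ll(CQ)^{1/2+o(1)}$ for all $Q$, and we fall short of this in two respects. The exponent in \eqref{eq:steiner1} is not improved for fixed $F$. Moreover, we are unable to exclude exceptional periods $Q\ge C^{1/2}$, which is where the spectral bound for a single period meets Weil's bound.

\subsection{Overview}
The matrix coefficients are constructed in \S\ref{sec:kloos}, and the associated Kloosterman sums are estimated in \S\ref{sec:bounds}. The spectral theory is contained in \S\ref{sec:maass}. We prove Theorem \ref{thm:progression} in \S\ref{sec:ap} and the results on general periodic functions in \S\ref{sec:periodic}.

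We fix a small $\eps>0$ and write $A\prec B$ for $A\ll_\eps C^{O(\eps)}B$. We may assume that $C\ge2$ is an integer. Theorems \ref{thm:individual} and \ref{thm:progression} follow from \eqref{eq:weil} when $Q>C$, so all moduli and lengths below are $C^{O(1)}$. For a prime $p$, we denote by $k_p$ the largest power of $p$ dividing $k$.

\section{Kloosterman sums}\label{sec:kloos}

Let $G=\SL_2(\Z)$ and let $U\subset G$ consist of the matrices $\mathbf n(x)=\smat1x01$. The entries of $\gamma\in G$ are denoted by $a_\gamma,b_\gamma,c_\gamma,d_\gamma$. For a function $\Phi$ on $U\backslash G/U$ and $c\in\N$, we set
\[
S_\Phi(m,n;c)=\sum_{\substack{\gamma\in U\backslash G/U\\ c_\gamma=c}}\Phi(\gamma)\,e\Big(\frac{ma_\gamma+nd_\gamma}{c}\Big).
\]
If $\Phi(\gamma)=F(c_\gamma)$, this equals $F(c)S(m,n;c)$.

A \emph{congruence representation} is a finite-dimensional unitary representation $(\pi,V)$ of $G$ that is trivial on some $\Gamma(N)$. An \emph{intertwiner} is an operator on $V$ commuting with $\pi$. Inner products are linear in the first variable. For $u,v$ in the space $V^U$ of $U$-fixed vectors, we write
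\[
S_{u,v}=S_\Phi,\qquad\text{where}\quad \Phi(\gamma)=\langle u,\pi(\gamma)v\rangle.
\]

\subsection{Evaluations for additive characters}

\begin{lem}\label{lem:additive}
Let $r\in\N$. There are a congruence representation $(\pi,V)$, a unitary intertwiner $\mathcal F$, and unit vectors $v_\chi\in V^U$, indexed by the Dirichlet characters modulo $r$, such that
\[
\langle\mathcal Fv_\chi,\pi(\gamma)v_{\overline\chi}\rangle=\frac1r\starsum_{b\bmod r}\chi(b)e\Big(\frac{bc_\gamma}{r}\Big),
\qquad
\langle v_\chi,\pi(\gamma)v_\chi\rangle=\chi(a_\gamma)\one_{r\mid c_\gamma}.
\]
\end{lem}

\begin{proof}
Let $V=\ell^2((\Z/r\Z)^2)$ with $\pi(\gamma)\delta_x=\delta_{\gamma x}$, and put
\[
\mathcal F\delta_x=\frac1r\sum_y e\Big(\frac{\det(x,y)}{r}\Big)\delta_y,
\qquad
v_\chi=\varphi(r)^{-1/2}\starsum_{b\bmod r}\chi(b)\delta_{(b,0)}.
\]
The operator $\mathcal F$ is unitary, and it commutes with $\pi$ because $G$ preserves the determinant. Both formulas follow from $\pi(\gamma)\delta_{(b,0)}=\delta_{(ba_\gamma,bc_\gamma)}$.
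\end{proof}

\subsection{Evaluations for progressions of prime power modulus}
For $q,r\in\N$, let
\[
\Gamma_{q,r}=\{\gamma\in G: c_\gamma\equiv0\bmod qr,\ a_\gamma\equiv1\bmod r\}.
\]
The group $\Gamma_0(q)$ acts on $(\Z/r\Z)^2$ through $\gamma\mapsto\smat{a_\gamma}{qb_\gamma}{c_\gamma/q}{d_\gamma}$, and $\Gamma_{q,r}$ is the stabiliser of $(1,0)$. Hence $\gamma\mapsto(a_\gamma,c_\gamma/q)$ embeds $\Gamma_0(q)/\Gamma_{q,r}$ into $(\Z/r\Z)^2$. If $r\mid q$, then $\Gamma_{q,r}$ is the kernel of the action, so it is normal in $\Gamma_0(q)$. If $x,y\in\Gamma_0(q)$ have images $(\lambda,\mu)$ and $(\lambda',\mu')$, then
\begin{equation}\label{eq:entries}
c_{x^{-1}y}/q\equiv\lambda\mu'-\mu\lambda'\bmod r,\qquad a_{x^{-1}y}\equiv\overline\lambda\lambda'\bmod (q,r).
\end{equation}

In the rest of this subsection, $q,r,R$ are powers of one prime $p$, possibly equal to $1$. A function $\Phi$ on $G$ is \emph{of type $r$} if it is supported on $\Gamma_0(q)$ and depends there only on $c_\gamma/q\bmod r$ and $a_\gamma\bmod(q,r)$. By \eqref{eq:entries}, the formula
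\begin{equation}\label{eq:TPhi}
\cT_\Phi\delta_x=\sum_{y\in G/\Gamma_{q,r}}\Phi(x^{-1}y)\delta_y
\end{equation}
then defines an intertwiner of $\ell^2(G/\Gamma_{q,r})$. Its matrix is block diagonal, and each block is a copy of the one indexed by $\Gamma_0(q)/\Gamma_{q,r}$.

If $c_\gamma=c>0$, the value $\Phi(\gamma)$ depends only on $c$ and $x=a_\gamma\bmod c_p$; we denote it by $\Phi(x,c)$. Two functions with this property are \emph{equivalent} if they give the same value to
\begin{equation}\label{eq:equiv}
\starsum_{x\bmod c_p}\Phi(x,c)\,e\Big(\frac{\overline{c/c_p}\,f(x)}{c_p}\Big),\qquad f(x)=mx+n\overline x,
\end{equation}
for every $c\in\N$.

We use two known estimates. The first concerns, for $r\mid c$ and $(x,r)=1$, the partial sums
\[
T_x(m,n;r\mid c)=\starsum_{\substack{y\bmod c\\ y\equiv x\bmod r}}e\Big(\frac{my+n\overline y}{c}\Big).
\]
Stationary phase gives, for all $m,n$ and all moduli,
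\begin{equation}\label{eq:T}
|T_x(m,n;r\mid c)|\le2^{3/2}\tau(c)\min\{c/r,\ (m,n,c)^{1/2}c^{1/2}\},
\end{equation}
see \cite[Lem.~8]{Ste}.

The second concerns an irreducible unitary representation $\sigma$ of $\GL_2(\mathbb F_p)$ of dimension greater than one. Up to scalars, it has a unique unit vector $\xi$ with $\sigma(\mathbf n(x))\xi=e(x/p)\xi$ for all $x$, and
\begin{equation}\label{eq:bessel}
|\langle\sigma(h)\xi,\xi\rangle|\le2p^{-1/2}\qquad\text{for every antidiagonal }h.
\end{equation}
Indeed, $p$ times this value of the Bessel function is, up to a root of unity, a twisted Kloosterman sum attached to $\mathbb F_p\times\mathbb F_p$ or to $\mathbb F_{p^2}$ \cite{CS,Zel}. Such sums have modulus at most $2\sqrt p$ \cite[\S7]{Del}.

\begin{lem}\label{lem:local}
Let $g=(q,R)$ and $(a,R)=1$. The indicator function of $c_\gamma\equiv aq\bmod qR$ is equivalent to $\sum_{g\mid r\mid R}\frac rR\Phi_r$, where $\Phi_r$ is of type $r$ and has the following properties.
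\begin{itemize}
\item[(i)] If $r>g$ or $p^2\nmid q$, then $\|\cT_{\Phi_r}\|\ll\tau(q)(r/g)^{1/2}$.
\item[(ii)] If $r=g$ and $p^2\mid q$, then $\Phi_r$ is supported on at most $g$ elements of the group $\Gamma_0(q)/\Gamma_{q,g}$, and its $\ell^2$-norm on this group is $O(\tau(q))$.
\end{itemize}
\end{lem}

\begin{proof}
For $\gamma\in\Gamma_0(q)$, write $t=c_\gamma/q$. We start from
\begin{equation}\label{eq:telescope}
\one_{t\equiv a\,(R)}=\frac gR\one_{t\equiv a\,(g)}+\sum_{\substack{r\mid R\\ r>g}}\frac rR\,\mathfrak c_r(t),
\qquad
\mathfrak c_r(t)=\frac1r\starsum_{b\bmod r}e\Big(\frac{b(t-a)}{r}\Big).
\end{equation}
Note that $\mathfrak c_r$ is supported on $t\equiv a\bmod r/p$. If $R=1$, we take $\Phi_1=\one_{\Gamma_0(q)}$, so let $R>1$.

\emph{Case 1: $q=1$.} Take $\Phi_1=1$ and $\Phi_r=\mathfrak c_r(t)$ for $r>1$. By \eqref{eq:entries}, the matrix of $\cT_{\Phi_r}$ is a submatrix of that of
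\[
\mathcal F\circ\starsum_{b\bmod r}e(-ab/r)[b],\qquad [b]\delta_x=\delta_{bx},
\]
with $\mathcal F$ as in Lemma \ref{lem:additive}. The second factor is a normal operator. Its eigenvalues are the Gauss sums $\sum_b\chi(b)e(-ab/r)$, which have modulus at most $r^{1/2}$.

\emph{Case 2: $1<q\le R$.} Here $g=q$. Put
\[
\beta(x)=\beta_0\,e\Big(-\frac{\overline af(x)}{q}\Big),\qquad \beta_0=\frac{S(\overline am,\overline an;q)}{\varphi(q)}\ll\tau(q)q^{-1/2}.
\]
Every term of \eqref{eq:telescope} is supported on $t\equiv a\bmod q$. There $c_p=q$, and inserting the factor $\beta(x)$ does not change \eqref{eq:equiv}. We may therefore take
\[
\Phi_q=\beta(a_\gamma)\one_{t\equiv a\,(q)},\qquad \Phi_r=\beta(a_\gamma)\mathfrak c_r(t)\quad(r>q).
\]
Property (ii) is immediate.

Let $r>q$, and write $\mu=\lambda\xi$ and $\mu'=\lambda'\xi'$ in \eqref{eq:entries}. The block has entries $\beta(\overline\lambda\lambda')\mathfrak c_r(\lambda\lambda'(\xi'-\xi))$. The Fourier transform in $\xi$ splits it into matrices $M_k$, where $k$ runs modulo $r$. We have $M_k=0$ if $p\mid k$. Otherwise, in the variables $x=\overline\lambda$ and $y=\overline{\lambda'}$,
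\[
M_k(x,y)=\beta_0\,e\Big(\frac{akxy}{r}-\frac{\overline a(mx\overline y+n\overline xy)}{q}\Big).
\]
The inner product of the rows $x_1$ and $x_2$ is
\[
|\beta_0|^2\starsum_{y\bmod r}e\Big(\frac{(x_1-x_2)(Ay+B\overline y)}{r}\Big),
\qquad A=ak+\tfrac rq\,\overline an\,\overline{x_1x_2},\quad B=-\tfrac rq\,\overline am.
\]
Since $p\nmid A$ and $p\mid B$, the map $y\mapsto Ay+B\overline y$ permutes the units modulo $r$, so the sum is a Ramanujan sum in $x_1-x_2$. Hence $M_kM_k^*$ is a submatrix of $|\beta_0|^2r$ times an orthogonal projection. This proves (i) for $r>q$.

It remains to treat $r=q=p$. We may assume $p\nmid2mn$, since the other primes are bounded. Let $h_a=\smat0{-\overline a}a0$, and define $\Theta$ on $\GL_2(\mathbb F_p)$ by
\[
\Theta\big(\mathbf n(x)h_a\mathbf n(y)\big)=e\big(-(mx+ny)/p\big)
\]
and $\Theta=0$ elsewhere. The action above embeds $\Gamma_0(p)/\Gamma_{p,p}$ into the lower triangular subgroup $B^-$ of $\SL_2(\mathbb F_p)$, and $\Phi_p$ becomes the restriction of $\beta_0\Theta$. In the group algebra,
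\[
\Theta=p^2\,\Pi_mh_a\Pi_n,\qquad \Pi_k=\frac1p\sum_{x\bmod p}e(-kx/p)\mathbf n(x).
\]
The idempotents $\Pi_m,\Pi_n$ are conjugate to $\Pi_1$ by diagonal matrices, and they vanish in one-dimensional representations. By \eqref{eq:bessel}, the matrix $(\Theta(x^{-1}y))$ indexed by $\GL_2(\mathbb F_p)$ thus has norm at most $2p^{3/2}$. Its submatrix indexed by $B^-\mathbf n(\mathbb F_p)$ is the tensor product of the submatrix indexed by $B^-$ and the matrix $(e((m\xi-n\xi')/p))_{\xi,\xi'}$, which has norm $p$. Therefore $\|\cT_{\Phi_p}\|\le2|\beta_0|p^{1/2}\ll1$.

\emph{Case 3: $1<R<q$.} Here $g=R$ and $p^2\mid q$, and only $r=g$ occurs. Let $h=\min\{g,q/g\}$, and let $\mathcal C$ be the set of units $x$ with $mx^2\equiv n\bmod h$. It consists of $O(1)$ classes modulo $h$. For any $k$ with $q\mid k^2$, we have
\begin{equation}\label{eq:taylor}
f(x+k)\equiv f(x)+(m-n\overline x^2)k\bmod q.
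\end{equation}
Averaging over the multiples $k$ of $q/h$ shows that the units $x\notin\mathcal C$ contribute nothing to $\sum_xe(\overline tf(x)/q)$. If $h=g$, we may thus take $\Phi_g=\one_{\mathcal C}(a_\gamma)\one_{t\equiv a\,(g)}$.

Otherwise $q=gh$ with $h<g$. We then take $\Phi_g=\beta(a_\gamma)\one_{t\equiv a\,(g)}$, where
\[
\beta(x)=\frac{\one_{\mathcal C}(x)}{g}\sum_{\substack{y\bmod q\\ y\equiv x\bmod h}}e\Big(\frac{\overline a(f(y)-f(x))}{q}\Big).
\]
By \eqref{eq:taylor} with $g\mid k$, this depends only on $x\bmod g$. As $h\mid f(y)-f(x)$, we may replace $\overline a$ by $\overline t$ whenever $t\equiv a\bmod g$. It follows that $\beta(x)e(\overline tf(x)/q)$ and $e(\overline tf(x)/q)$ have the same sum over each class of $\mathcal C$ modulo $h$, which is the required equivalence. Finally, $\beta\ll\tau(q)q^{1/2}/g$ by \eqref{eq:T}, and $\beta$ is supported on $O(g/h)$ classes modulo $g$. This gives (ii).
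\end{proof}

\subsection{Evaluations for general progressions}
For $q,r\in\N$, we call a residue class $\cP$ modulo $qr$ \emph{admissible} if its elements are divisible by $r$, and by $q_pr_p$ for all $p\mid r/(q,r)$. An \emph{admissible set} is a set of the form
\[
\{\gamma\in G: a_\gamma\equiv x\bmod r,\ c_\gamma\in\cP\}
\]
with $\cP$ admissible and $(x,r)=1$. The Kloosterman sum attached to its indicator function is $\one_{c\in\cP}T_x(m,n;r\mid c)$. The group $\Gamma_{q,r}$ is an admissible set.

\begin{prop}\label{prop:global}
Keep the notation of Theorem \ref{thm:progression}, and let $R=Q/q$. For $g\mid r\mid R$, let $\pi$ be the permutation representation on $\ell^2(G/\Gamma_{q,r})$, and let $v_r$ be the indicator function of the trivial coset. There are intertwiners $\cT_r$ and $U$-fixed vectors $u_r$ such that
\[
\one_{c\equiv aq\,(Q)}S(m,n;c)=\sum_{g\mid r\mid R}\frac rR\,S_{\cT_ru_r,v_r}(m,n;c),
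\qquad \|\cT_r\|\prec(r/g)^{1/2},\qquad\|u_r\|\prec1.
\]
Moreover, $\gamma\mapsto\langle u_r,\pi(\gamma)u_r\rangle$ is a linear combination of indicator functions of admissible sets, and the sum of the absolute values of the coefficients is $\prec\ell$.
\end{prop}

\begin{proof}
For each $p\mid Q$, apply Lemma \ref{lem:local} to $q_p$, $R_p$ and $aq/q_p$. By twisted multiplicativity, the Kloosterman sum attached to a product of local functions depends only on their equivalence classes. We multiply out the local decompositions and obtain one term for each $r$.

Let $\Gamma=\Gamma_{q,r}$. By the Chinese remainder theorem, $\ell^2(G/\Gamma)$ is the tensor product of the spaces $\ell^2(G/\Gamma_{q_p,r_p})$. Let $\cT_r$ be the product of the local operators \eqref{eq:TPhi} at the primes in case (i). Let $u_r$ be the image of $v_r$ under those at the primes in case (ii). Then $\langle\cT_ru_r,\pi(\gamma)v_r\rangle$ is the product of the local functions, and the norm bounds follow from the lemma.

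The vector $u_r$ is supported on at most $\ell$ cosets $x\Gamma$, so its $\ell^1$-norm is $\prec\ell^{1/2}$. Each such $x$ lies in $\Gamma_{q_p,r_p}$ in case (i), and in $\Gamma_0(q_p)$ in case (ii), where $r_p\mid q_p$. Hence $x$ normalises $\Gamma$, and
\[
\langle u_r,\pi(\gamma)u_r\rangle=\sum_{x,y}u_r(x)\overline{u_r(y)}\,\one_{xy^{-1}\Gamma}(\gamma).
\]
Each coset $xy^{-1}\Gamma\subset\Gamma_0(q)$ is defined by prescribing $a_\gamma\bmod r$ and $c_\gamma\bmod qr$. It is admissible because the primes dividing $r/g$ are in case (i).
\end{proof}

\section{Bounds for Kloosterman sums}\label{sec:bounds}

The two lemmas of this section control the exceptional spectrum. Applying \eqref{eq:T} at each prime separately gives
\begin{equation}\label{eq:T2}
T_x(m,m;r\mid c)\prec c^{1/2}\,\frac{(c,r^2)^{1/2}}{r}.
\end{equation}

\begin{lem}\label{lem:coset}
Let $\cP$ be an admissible class modulo $qr$, let $(x,r)=1$, and put $r'=r/(q,r)$. For $X\ge1$, we have
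\[
\sum_{\substack{X/4\le c\le X\\ c\in\cP}}\frac{|T_x(m,m;r\mid c)|}{c}\prec X^{-1/2}+\Big(\frac{X}{q^2r^2r'}\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $N=\prod_{p\mid r'}q_pr_p$ and write $c=Nk$. Then $(c,r^2)/r^2\le(k,r')/r'$. The integer $k$ lies in a single class modulo $qr/N$, and this modulus is coprime to $r'$. By \eqref{eq:T2}, the sum is therefore
\[
\prec X^{-1/2}\sum_{d\mid r'}\Big(\frac d{r'}\Big)^{1/2}\Big(1+\frac{X}{qrd}\Big).\qedhere
\]
\end{proof}

Let $\sq(r)$ denote the largest integer whose square divides $r$.

\begin{lem}\label{lem:second}
Let $v_\chi$ be as in Lemma \ref{lem:additive}, let $X\ge1$, and let $W$ be supported in $[\frac14,1]$ with $|W|\le1$. Then
\[
\frac1{\varphi(r)}\sum_{\chi\bmod r}\Big|\sum_c\frac{S_{v_\chi,v_\chi}(m,m;c)}{c}W\Big(\frac cX\Big)\Big|^2\prec1+\frac{X\sq(r)}{r^3}.
\]
\end{lem}

\begin{proof}
By orthogonality, the left-hand side equals
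\[
\starsum_{x\bmod r}\Big|\sum_{c\equiv0\bmod r}\frac{T_x(m,m;r\mid c)}{c}W\Big(\frac cX\Big)\Big|^2.
\]
Write $c=c_0c_1$ with $r\mid c_0\mid r^\infty$ and $(c_1,r)=1$. There are $\prec1$ values of $c_0\le X$, so we may fix one of them. If $c_0>r^2$, then \eqref{eq:T2} gives the bound $\prec rX/c_0^2\le X/r^3$.

Let $c_0\le r^2$. By twisted multiplicativity, the inner sum is
\[
\sum_{\substack{y\bmod c_0\\ y\equiv x\bmod r}}A\big(m(y+\overline y)\big),
\qquad A(z)=\sum_{\substack{c_1\le X/c_0\\ (c_1,r)=1}}\alpha(c_1)e\Big(\frac{z\overline{c_1}}{c_0}\Big),
\]
where $\alpha(c_1)=S(m\overline{c_0},m\overline{c_0};c_1)W(c/X)/c\prec(Xc_0)^{-1/2}$. Parseval's identity yields
\[
\sum_{z\bmod c_0}|A(z)|^2\prec c_0^{-1}(1+X/c_0^2).
\]
The roots of a monic quadratic polynomial modulo $p^k$ lie in at most two classes modulo $p^{\lceil k/2\rceil}$. Hence each $z$ equals $m(y+\overline y)$ for $\prec\sq(c_0)$ values of $y$. By Cauchy--Schwarz over the $c_0/r$ values of $y$, the total is
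\[
\prec\frac{\sq(c_0)}{r}\Big(1+\frac X{c_0^2}\Big).
\]
We conclude using $\sq(c_0)\le r$ and $\sq(c_0)\le\sq(r)c_0/r$.
\end{proof}

\section{Maa{\ss} forms}\label{sec:maass}

In this section, implied constants depend only on $m,n,\eps$. In particular, they do not depend on the congruence representation $(\pi,V)$.

\subsection{Vector-valued Maa{\ss} forms}
For $\kappa\in\{0,1\}$, let $V_\kappa$ be the subspace of $V$ on which $\pi(-I)=(-1)^\kappa$. Put $j_\gamma(z)=(c_\gamma z+d_\gamma)/|c_\gamma z+d_\gamma|$. Let $\mathcal H_\kappa$ be the space of functions $f:\mathbb H\to V_\kappa$ that satisfy
\[
f(\gamma z)=j_\gamma(z)^\kappa\pi(\gamma)f(z)\qquad(\gamma\in G)
\]
and are square-integrable on $G\backslash\mathbb H$ with respect to $y^{-2}dx\,dy$. The Laplacian $\Delta_\kappa=y^2(\partial_x^2+\partial_y^2)-i\kappa y\partial_x$ is essentially self-adjoint on $\mathcal H_\kappa$.

The coordinates of $f$ are automorphic of weight $\kappa$ for some $\Gamma(N)$. Hence the spectrum of $-\Delta_1$ lies in $[\frac14,\infty)$, see \cite[\S4]{DFI}. Outside this interval, $-\Delta_0$ can only have the eigenvalue $0$, with constant eigenfunctions, and finitely many eigenvalues $\frac14-\theta^2$ with $0<\theta\le\vartheta$. Let $(f_j)$ be an orthonormal basis of eigenfunctions for the eigenvalues $\frac14-\theta_j^2$ with $\eps<\theta_j\le\vartheta$. We define $\rho_j(m)\in V^U$ by
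\[
\int_0^1\langle u,f_j(x+iy)\rangle e(mx)\,dx=\langle u,\rho_j(m)\rangle\,y^{1/2}K_{\theta_j}(2\pi|m|y)\qquad(u\in V^U),
\]
and we set, for $X>0$,
\[
\cN_m(u;X)=\sum_j|\langle u,\rho_j(m)\rangle|^2X^{2\theta_j}.
\]

\subsection{The Kloosterman zeta function}
The following is a uniform version of the theorem of Goldfeld--Sarnak \cite{GS}, and we follow their proof. Let $\widetilde W$ denote the Mellin transform of $W$.

\begin{prop}\label{prop:GS}
Let $u,v\in V^U$ and $X\ge1$, and let $W$ be smooth and supported in $[\frac14,1]$. Then
\begin{multline*}
\sum_c\frac{S_{u,v}(m,n;c)}{c}W\Big(\frac cX\Big)
=\sum_j\Lambda(\theta_j)\langle u,\rho_j(m)\rangle\langle\rho_j(n),v\rangle\int_1^\infty W\Big(\frac xX\Big)x^{2\theta_j}\frac{dx}{x}\\
+O\Big(X^{4\eps}\|u\|\|v\|\int_\R|\widetilde W(4\eps+it)|(1+|t|)^{1/2}dt\Big),
\end{multline*}
where $\Lambda(\theta_j)$ is positive and $\asymp1$. Moreover, $\cN_m(u;1)\ll\|u\|^2$.
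\end{prop}

\begin{proof}
We may assume $V=V_\kappa$. Let $E_m(z)=e^{-2\pi|m|y}e(mx)$. For $\Re s>1$, consider the Poincar\'e series
\[
P_{m,u}(s)(z)=\sum_{\gamma\in\pm U\backslash G}j_\gamma(z)^{-\kappa}\,\Im(\gamma z)^sE_m(\gamma z)\,\pi(\gamma)^{-1}u.
\]
We compare the terms with $c_\gamma\ne0$ with the Eisenstein series of level one. This shows that $P_{m,u}(s)$ is bounded on the standard fundamental domain, and that
\begin{equation}\label{eq:Pnorm}
\|P_{m,u}(s)\|\ll\|u\|\qquad(\tfrac32\le\Re s\le4).
\end{equation}
Termwise differentiation gives
\begin{equation}\label{eq:resolvent}
P_{m,u}(s)=2\pi(2|m|s-\kappa m)\big(-\Delta_\kappa-s(1-s)\big)^{-1}P_{m,u}(s+1).
\end{equation}
For $\kappa=0$, unfolding shows that $P_{m,u}(s)$ is orthogonal to the constants, and that
\begin{gather*}
\langle P_{m,u}(s),f_j\rangle=\langle u,\rho_j(m)\rangle I_m(s,\theta_j),\\
I_m(s,\theta)=\int_0^\infty y^{s-3/2}e^{-2\pi|m|y}K_\theta(2\pi|m|y)\,dy.
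\end{gather*}
Since $I_m(2,\theta)\asymp1$, Bessel's inequality gives $\cN_m(u;1)\ll\|u\|^2$.

Next, we unfold the second series in $\langle P_{m,u}(s),P_{n,v}(\overline s+2)\rangle$ and group the terms of the first by double cosets. The result is
\begin{multline*}
\one_{m=n}\langle u,v\rangle\frac{\Gamma(2s+1)}{(4\pi|n|)^{2s+1}}\\
+\sum_c\frac{S_{u,v}(m,n;c)}{c^{2s}}\iint_{\mathbb H}\Big(\frac{y}{|z|}\Big)^{2s}\Big(\frac z{|z|}\Big)^{-\kappa}E_m\Big(\frac{-1}{c^2z}\Big)\overline{E_n(z)}\,dx\,dy.
\end{multline*}
We replace $E_m(-1/c^2z)$ by $1+O(c^{-2}|z|^{-1})$. To estimate the error, we use $|S_{u,v}(m,n;c)|\le c\|u\|\|v\|$ and $\int_\R|z|^{-2\sigma-1}dx\ll y^{-2\sigma}$, where $\sigma=\Re s$. With $Z(s)=\sum_cS_{u,v}(m,n;c)c^{-2s}$, we obtain
\begin{equation}\label{eq:inner}
\langle P_{m,u}(s),P_{n,v}(\overline s+2)\rangle=J(s)Z(s)+\mathcal R(s),
\end{equation}
where $\mathcal R(s)$ is holomorphic and $O(\|u\|\|v\|)$ for $\frac12\le\sigma\le2$. Polar coordinates give, with $k=2\sign(n)-\kappa$,
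\[
J(s)=\frac{-1}{4\pi^2n^2}\int_0^\pi(\sin\phi)^{2s}e^{ik\phi}d\phi
=\frac{-i^k\,4^{-s}\,\Gamma(2s+1)}{4\pi n^2\,\Gamma(s+1+\frac k2)\Gamma(s+1-\frac k2)}.
\]
This has no zeros in $\sigma>\frac12$, and it is positive for real $s>\frac12$ if $\kappa=0$. By Stirling's formula, $|J(s)|\asymp|s|^{-1/2}$ for $\frac12+\eps\le\sigma\le2$.

Together, \eqref{eq:resolvent} and \eqref{eq:inner} continue $Z(s)$ meromorphically to $\sigma>\frac12$. The eigenfunction $f_j$ contributes
\begin{gather*}
\frac{A(s,\theta_j)}{2s-1-2\theta_j}\langle u,\rho_j(m)\rangle\langle\rho_j(n),v\rangle,\\
A(s,\theta)=\frac{8\pi|m|s\,I_m(s+1,\theta)I_n(s+2,\theta)}{(s-\frac12+\theta)J(s)}.
\end{gather*}
Put $\Lambda(\theta)=A(\frac12+\theta,\theta)$, which is positive and $\asymp1$ for $\eps<\theta\le\vartheta$. The left-hand side of
\begin{equation}\label{eq:zeta}
Z(s)-\sum_j\frac{\Lambda(\theta_j)\langle u,\rho_j(m)\rangle\langle\rho_j(n),v\rangle}{2s-1-2\theta_j}\ll|s|^{1/2}\|u\|\|v\|
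\end{equation}
is holomorphic for $\sigma>\frac12+\eps$, and we claim that the bound holds for $\frac12+2\eps\le\sigma\le2$.

If $|\Im s|\ge1$, the resolvent has norm at most $|\Im s(1-s)|^{-1}\ll|s|^{-1}$. So the left-hand side of \eqref{eq:inner} is $O(\|u\|\|v\|)$ by \eqref{eq:Pnorm}. The same holds for the sum over $j$, by Cauchy--Schwarz and the bound for $\cN(\cdot\,;1)$. If $|\Im s|\le1$, the resolvent has norm $O(1)$ on the orthogonal complement of the $f_j$ and the constants, where the spectrum lies in $[\frac14-\eps^2,\infty)$. The remaining terms involve difference quotients of $A(\cdot,\theta_j)$, which are uniformly bounded. This proves \eqref{eq:zeta}.

Finally, the sum in the proposition equals $\frac1{2\pi i}\int_{(2)}\widetilde W(z)X^zZ(\frac{1+z}2)\,dz$. The polar terms give the stated main term by Mellin inversion. For the rest, we move the contour to $\Re z=4\eps$.
\end{proof}

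\subsection{Density estimates}
For a smooth function $\phi$ and $B>0$, we write
\[
\|\phi\|_B=\|\phi\|_2+B^{-1}\|\phi'\|_2+B^{-2}\|\phi''\|_2.
\]
Fix a smooth, non-zero function $0\le W_0\le1$ supported in $[\frac14,1]$.

\begin{cor}\label{cor:spectral}
Let $u,v\in V^U$ and let $\cT$ be an intertwiner.
\begin{itemize}
\item[(a)] Let $X\ge1$, $B\ge1/X$ and $X_1X_2=X^2$ with $X_1,X_2>0$. If $\phi$ is smooth and supported in $[X/4,X]$, then
\[
\sum_c\frac{S_{\cT u,v}(m,n;c)}{\sqrt c}\phi(c)\prec\|\cT\|\,\|\phi\|_B\Big(XB\|u\|\|v\|+\sqrt{\cN_m(u;X_1)\,\cN_n(v;X_2)}\Big).
\]
\item[(b)] For $X>0$ and $Y\ge1$, we have
\[
\cN_m(u;X)\prec\Big(1+\frac XY\Big)^{2\vartheta}\Big(\|u\|^2+\Big|\sum_c\frac{S_{u,u}(m,m;c)}{c}W_0\Big(\frac cY\Big)\Big|\Big).
\]
\end{itemize}
\end{cor}

\begin{proof}
(a) The sum of $|\langle u,\rho_j(m)\rangle|^2$ over one eigenspace is the squared norm of the functional $f\mapsto\langle\rho_f(m),u\rangle$ on that space. Replacing $u$ by $\cT u$ composes this functional with $f\mapsto\cT^*f$, which preserves the eigenspace. Hence $\cN_m(\cT u;X_1)\le\|\cT\|^2\cN_m(u;X_1)$.

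Now apply Proposition \ref{prop:GS} to $W(x)=(Xx)^{1/2}\phi(Xx)$. With $T=XB\ge1$, we have $\|W\|_2+T^{-2}\|W''\|_2\ll\|\phi\|_B$. By Cauchy--Schwarz with the weight $1+t^4/T^4$ and Plancherel's theorem, the integral in the error term is $O(T\|\phi\|_B)$. The integral in the main term is $O(\|\phi\|_B(X_1X_2)^{\theta_j})$, and we apply Cauchy--Schwarz to the sum over $j$.

(b) We have $\cN_m(u;X)\le(1+X/Y)^{2\vartheta}\cN_m(u;Y)$. If $Y\le4$, then $\cN_m(u;Y)\ll\|u\|^2$. Otherwise, apply Proposition \ref{prop:GS} at $Y$ with $v=u$, $n=m$ and $W=W_0$. Its main term is $\gg\cN_m(u;Y)$ by positivity.
\end{proof}

\section{Kloosterman sums in arithmetic progressions}\label{sec:ap}

\subsection{Smoothing}\label{sec:bumps}
Let $1\le L\le X\le4C$. A \emph{bump of type $(X,L)$} is a smooth function $\omega$, supported in a subinterval of $[X/4,X]$ of length at most $L$, with $\omega^{(k)}\ll L^{-k}$ for $k\le2$.

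On the integers, the indicator function of $[1,C]$ is a sum of $O(\log^2C)$ bumps. To see this, choose a smooth $\psi$ supported in $[\frac12,2]$ with $\sum_{i\in\Z}\psi(x/2^i)=1$ for $x>0$, and take the products
\[
\psi(x/2^i)\,\psi\big((C+1-x)/2^j\big),\qquad1\le2^i,2^j\le2C.
\]

\subsection{Proof of Theorem \ref{thm:progression}}
We use Proposition \ref{prop:global}. Note that $w=R/g$. For $g\mid r\mid R$, we have $(q,r)=g$, and we put
\[
Y_r=q^2r^3/g=Q^2w\,(r/R)^3.
\]
Since $\ell^2\le qr$, we have $Y_r\ge\ell^4$. We apply Corollary \ref{cor:spectral}(b) to $u_r$ with $Y=Y_r/\ell^2$. By Lemma \ref{lem:coset}, the sum of Kloosterman sums occurring there is $\prec\ell(Y^{-1/2}+(Y/Y_r)^{1/2})\ll1$. The same argument applies to $v_r$ with $Y=Y_r$. Hence
\[
\cN_m(u_r;X/\ell)+\cN_n(v_r;\ell X)\prec(1+\ell X/Y_r)^{2\vartheta}.
\]

Let $\omega$ be a bump of type $(X,L)$. For $\phi(x)=\omega(x)x^{-1/2}$ and $B=1/L$, we have $\|\phi\|_B\ll(L/X)^{1/2}$. Corollary \ref{cor:spectral}(a) now gives
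\begin{align*}
\sum_{c\equiv aq\bmod Q}\frac{S(m,n;c)}{c}\omega(c)
&\prec w^{1/2}\sum_{g\mid r\mid R}\Big(\frac rR\Big)^{3/2}\bigg(\Big(\frac XL\Big)^{1/2}+\Big(1+\frac{\ell X}{Y_r}\Big)^{2\vartheta}\bigg)\\
&\prec\Big(\frac{wX}{L}\Big)^{1/2}+w^{1/2}\Big(1+\frac{\ell C}{Q^2w}\Big)^{2\vartheta},
\end{align*}
because $6\vartheta\le\frac32$. By \eqref{eq:weil}, the same sum is also $\prec1+L/(QX^{1/2})$. Since
\[
\min\Big\{\Big(\frac{wX}L\Big)^{1/2},\frac{L}{QX^{1/2}}\Big\}\le\Big(\frac{wX}{L}\cdot\frac{L}{QX^{1/2}}\Big)^{1/3}=w^{1/2}\Big(\frac X{Q^2w}\Big)^{1/6},
\]
the theorem follows on summing over the bumps.\qed

\section{Periodic functions}\label{sec:periodic}

Let $K(c)=S(m,n;c)/\sqrt c$. These numbers are real, and $K(c)\prec1$. For a bump $\omega$, put
\[
\hK(\alpha)=\sum_{c\le C}K(c)e(\alpha c),\qquad\hK_\omega(\alpha)=\sum_cK(c)\omega(c)e(\alpha c).
\]
By duality and Parseval's identity,
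\begin{equation}\label{eq:parseval}
\cS(C,Q)^2=Q\sum_{a\bmod Q}\Big|\sum_{\substack{c\le C\\ c\equiv a\bmod Q}}K(c)\Big|^2=\sum_{r\mid Q}\ \starsum_{b\bmod r}\Big|\hK\Big(\frac br\Big)\Big|^2.
\end{equation}
We write $r\sim D$ for $D\le r<2D$.

\subsection{Exponential sums near rational points}
The exceptional spectrum enters through
\[
\cE(r)=r^2\big(C\sq(r)/r^3\big)^{4\vartheta}.
\]
Since $\sum_{r\sim D}\sq(r)\prec D$ and $\vartheta\le\frac16$, we have
\begin{equation}\label{eq:Eavg}
\frac CD\sum_{r\sim D}\cE(r)\prec C^{1+4\vartheta}D^{2-12\vartheta}\le C^{5/3}\qquad(1\le D\le C^{1/3}).
\end{equation}

\begin{prop}\label{prop:major}
Let $\omega$ be a bump of type $(X,L)$ and let $r\in\N$. For $\beta\in\R$ and $B\ge1/L$, we have
\begin{align}
\starsum_{b\bmod r}\Big|\hK_\omega\Big(\frac br+\beta\Big)\Big|^2&\prec r^2C^2\big(L^{-1}+L\beta^2\big)+C\cE(r),\label{eq:pointwise}\\
\int_{-B}^B\ \starsum_{b\bmod r}\Big|\hK_\omega\Big(\frac br+\beta\Big)\Big|^2d\beta&\prec r^2C^2B^2+\cE(r).\label{eq:integrated}
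\end{align}
\end{prop}

\begin{proof}
For $\chi\bmod r$ and smooth $\phi$ supported in $[X/4,X]$, let
\[
\mathcal L_\chi(\phi)=\sum_cK(c)\phi(c)\starsum_{b\bmod r}\chi(b)e\Big(\frac{bc}r\Big).
\]
The left-hand side of \eqref{eq:pointwise} is the average over $\chi$ of $|\mathcal L_\chi(\omega_\beta)|^2$, where $\omega_\beta(x)=\omega(x)e(\beta x)$. Lemma \ref{lem:additive} and Corollary \ref{cor:spectral}(a) with $\cT=\mathcal F$ show that, for $B\ge1/L$,
\begin{equation}\label{eq:Lchi}
|\mathcal L_\chi(\phi)|^2\prec r^2\|\phi\|_B^2\,(X^2B^2+\nu_\chi),\qquad\nu_\chi=\cN_m(v_\chi;X)\,\cN_n(v_{\overline\chi};X).
\end{equation}
We apply Corollary \ref{cor:spectral}(b) with $Y=r^3/\sq(r)$ to both factors of $\nu_\chi$. By Cauchy--Schwarz and Lemma \ref{lem:second},
\[
\frac{r^2}{\varphi(r)}\sum_{\chi\bmod r}\nu_\chi\prec r^2+\cE(r).
\]
The term $r^2$ is absorbed by $r^2X^2B^2$. Taking $\phi=\omega_\beta$ and $B=L^{-1}+|\beta|$, we have $\|\phi\|_B^2\ll L$, and \eqref{eq:pointwise} follows.

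For \eqref{eq:integrated}, duality gives
\[
\int_{-B}^B|\mathcal L_\chi(\omega_\beta)|^2d\beta=\sup_{\|h\|_2=1}|\mathcal L_\chi(\omega\check h)|^2,\qquad\check h(x)=\int_{-B}^Bh(\beta)e(\beta x)\,d\beta.
\]
By Plancherel's theorem, $\|\check h^{(k)}\|_2\le(2\pi B)^k$. Hence $\|\omega\check h\|_B\ll1$, and we apply \eqref{eq:Lchi} again.
\end{proof}

\begin{cor}\label{cor:small}
For $1\le D\le C^{1/3}$ and $\beta\in\R$, we have
\[
\frac1D\sum_{r\sim D}\ \starsum_{b\bmod r}\Big|\hK\Big(\frac br+\beta\Big)\Big|^2\prec C^{5/3}+C^3D^2\beta^2.
\]
\end{cor}

\begin{proof}
By \S\ref{sec:bumps}, we may replace $\hK$ by $\hK_\omega$. The large sieve \cite[Thm 7.7]{IK} then gives the bound $L^2/D+DL$. On the other hand, \eqref{eq:pointwise} and \eqref{eq:Eavg} give $D^2C^2/L+C^3D^2\beta^2+C^{5/3}$. It remains to note that $DL\ll C^{4/3}$ and
\[
\min\{L^2/D,\ D^2C^2/L\}\le DC^{4/3}\le C^{5/3}.\qedhere
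\]
\end{proof}

\subsection{A single period}

\begin{proof}[Proof of Theorem \ref{thm:individual}]
Let $r\mid Q$ and let $\omega$ be a bump. Parseval's identity bounds the left-hand side of \eqref{eq:pointwise} by $\prec L^2+rL$. Combining the two bounds, and using $\sq(r)\le r^{1/2}$, we find
\begin{align*}
\starsum_{b\bmod r}\Big|\hK_\omega\Big(\frac br\Big)\Big|^2&\prec rL+\min\{L^2,\ r^2C^2/L\}+C\cE(r)\\
&\ll(rC)^{4/3}+C^{1+4\vartheta}r^{2-10\vartheta}.
\end{align*}
The theorem now follows from \eqref{eq:parseval}.
\end{proof}

\subsection{The mean square}

\begin{thm}\label{thm:asymptotic}
Let $\Omega$ be a fixed smooth function supported in $[1,4]$. For $C^{2/3}\le M\le C$, we have
\[
\sum_Q\Omega\Big(\frac QM\Big)\frac{\cS(C,Q)^2}{Q}=\sum_Q\Omega\Big(\frac QM\Big)\sum_{c\le C}\frac{S(m,n;c)^2}{c}+O\big(C^{5/3+o(1)}\big).
\]
\end{thm}

\begin{proof}
Expand the square in the middle expression of \eqref{eq:parseval}. The terms $c=c'$ give the main term. In the others, we write $|c-c'|=jQ$, so that $j\le C/M\le C^{1/3}$. Extend $\Omega$ to an even function. Since $\Omega(0)=0$, these terms contribute
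\begin{multline*}
\sum_{j\le C/M}\ \sum_{\substack{c,c'\le C\\ c\equiv c'\bmod j}}K(c)K(c')\,\Omega\Big(\frac{c-c'}{jM}\Big)\\
=M\sum_{j\le C/M}\ \sum_{b\bmod j}\int_\R\widehat\Omega(jM\beta)\Big|\hK\Big(\frac bj+\beta\Big)\Big|^2d\beta.
\end{multline*}
Write $j=kr$, where $r$ is the reduced denominator of $b/j$, and split into ranges $r\sim D$. By Corollary \ref{cor:small}, each range contributes
\[
\prec\sum_{k\le C}DM\int_\R\frac{C^{5/3}+C^3D^2\beta^2}{(1+kDM|\beta|)^4}\,d\beta\prec C^{5/3}+\frac{C^3}{M^2}\ll C^{5/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:average}]
By \eqref{eq:parseval},
\[
\frac1M\sum_{Q\le M}\cS(C,Q)^2\le\sum_{r\le M}\frac1r\starsum_{b\bmod r}\Big|\hK\Big(\frac br\Big)\Big|^2.
\]
A range $r\sim D$ with $D\le C^{1/3}$ contributes $\prec C^{5/3}$ by Corollary \ref{cor:small}. For $C^{1/3}<D\le M$, the large sieve gives $\prec C^2/D+CD\le C^{5/3}+CM$. This proves the first assertion.

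For fixed $k\ne0$, Jiang--Lau \cite[Thm 3.8, Cor.~4.1]{JL} have shown that $\sum_{c\le C}S(k,1;c)^2/c\asymp C$. For large $C$, their lower bound holds already over $(c,2k)=1$. By Selberg's identity
\[
S(m,n;c)=\sum_{d\mid(m,n,c)}d\,S(mn/d^2,1;c/d),
\]
it follows that $\sum_{c\le C}K(c)^2\asymp C$. Now take $0\le\Omega\le1$ with $\Omega=1$ on $[2,3]$. Theorem \ref{thm:asymptotic} at $M/4$ gives the lower bound in the second assertion. For the upper bound, we cover $(2C^{2/3},M]$ by intervals $[2M',3M']$ with $M'$ in geometric progression, and we use the first assertion for $Q\le2C^{2/3}$.
\end{proof}

\subsection{Final bound}
We finish by localising the average. As in the work of Br\"udern--Wooley \cite{BW} on primes and sparse sets of moduli, we use the circle method.

\begin{thm}\label{thm:short}
For integers $1\le H\le M\le C$, we have
\[
\frac1H\sum_{M<Q\le M+H}\cS(C,Q)^2\ll C^{o(1)}\bigg(CM+\frac{C^2}{H}+C^{5/3}\Big(\frac MH\Big)^{2/3}\bigg).
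\]
\end{thm}

\begin{proof}
By \eqref{eq:parseval} and \S\ref{sec:bumps}, it suffices to prove the bound with $\cS(C,Q)^2$ replaced by
\[
V(Q)=Q\sum_{c\equiv c'\bmod Q}K(c)\omega(c)\overline{K(c')\omega(c')},
\]
where $\omega$ is a bump of type $(X,L)$. If $L\le M$, then $V(Q)\prec ML$. We may thus assume that $\eta=M/L<1$.

Let $\Psi$ be a fixed smooth function of compact support with $\Psi=1$ on $[-1,1]$, and let $\|\cdot\|$ denote the distance to the nearest integer. By Poisson summation,
\[
V(Q)=Q\int_0^1|\hK_\omega(\alpha)|^2\sum_{j\in\Z}\Psi\Big(\frac{jQ}L\Big)e(jQ\alpha)\,d\alpha
\ll L\int_0^1\frac{|\hK_\omega(\alpha)|^2}{(1+\|Q\alpha\|/\eta)^{2}}\,d\alpha.
\]
Covering the circle by arcs of length $\eta$ and taking differences, we see that
\[
\sum_{M<Q\le M+H}(1+\|Q\alpha\|/\eta)^{-2}\ll N(\alpha):=\#\{|h|\le H:\|h\alpha\|\le\eta\}.
\]
By Dirichlet's theorem, $\alpha=b/r+\beta$ with $(b,r)=1$, $r\le2H$ and $|\beta|\le1/(2rH)$. If $r\nmid h$, then $\|h\alpha\|\ge\frac12\|hb/r\|$. So such $h$ lie in at most $4r\eta$ classes modulo $r$, and there are $O(H\eta)$ of them. If $r\mid h$, then $\|h\alpha\|=|h\beta|$. Hence
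\[
\frac{N(\alpha)}{H}\ll\frac1H+\eta+\frac1r\min\Big\{1,\frac{B_0}{|\beta|}\Big\},\qquad B_0=\frac{M}{HL}\ge\frac1L.
\]
Since $\int_0^1|\hK_\omega(\alpha)|^2d\alpha\prec L$, a dyadic decomposition gives
\[
\frac1H\sum_{M<Q\le M+H}V(Q)\prec\frac{L^2}{H}+LM+\max_{\substack{1\le D\le2H\\ B\ge B_0}}\frac{LB_0}{DB}\,\mathcal I(D,B).
\]
Here $\mathcal I(D,B)$ is the integral of $|\hK_\omega|^2$ over those $\alpha\in\R/\Z$ that lie within $B$ of a reduced fraction with denominator $r\sim D$.

If $D>C^{1/3}$, the bound $\mathcal I(D,B)\prec L$ shows that the last term is $\prec C^{5/3}$. If $D\le C^{1/3}$, we also use \eqref{eq:integrated} and \eqref{eq:Eavg}, and obtain
\[
\mathcal I(D,B)\prec\min\{L,\ D^3C^2B^2\}+DC^{2/3}\le D(LCB)^{2/3}+DC^{2/3}.
\]
The last term is then $\prec LC^{2/3}\big((LB_0)^{2/3}+1\big)\ll C^{5/3}(M/H)^{2/3}$, as required.
\end{proof}

\end{document}
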